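\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Nb}{\overline{\mathscr{N}}}
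\newcommand{\OT}{\Omega_{\mathrm{T}}}
\newcommand{\zz}{\zeta\bar\zeta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[WZNW action in arbitrary genus]{The WZNW action, theta divisors, and moduli of parabolic bundles in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wess--Zumino--Novikov--Witten action of the singular flat metric of a parabolic bundle is defined in every genus, for arbitrary flags and real weights. Its first and second variations are computed in families in which the Riemann surface and the marked points move with the bundle. It follows that the critical value of the action is a potential for the Narasimhan--Atiyah--Bott form $\Omega$ near every stable bundle. It is proved that the action defines a metric on the parabolic determinant bundle which is continuous on the compact moduli space, strictly semistable points included. In genus $0$ the function $\cS$ of Meneses and Takhtajan, defined on a Zariski open set, is identified with $-2\pi\log\|\theta\|^{2}$ for a theta section $\theta$, and their identity is extended to an equation of currents on the whole moduli space. Applications are given to isomonodromic tau functions and to the dependence of $\Omega$ on the weights.
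\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In two-dimensional conformal field theory, the critical value of a classical action is expected to encode the K\"ahler geometry of a moduli space. For Liouville theory this was established by Zograf and Takhtajan, first in genus $0$ and then in higher genus \cite{ZT87a,ZT87b}: the critical value generates the accessory parameters of the Fuchsian uniformization and is a potential for the Weil--Petersson metric. For a moduli space $\cN$ of stable parabolic bundles, the hyperbolic metric is replaced by the singular flat Hermitian metric $h$ of the Mehta--Seshadri theorem. The Weil--Petersson form is replaced by the Narasimhan--Atiyah--Bott form $\Omega$, and the Liouville action by the non-compact Wess--Zumino--Novikov--Witten (WZNW) action.

Meneses and Takhtajan \cite{MT21} took up the problem of proving the corresponding theorem for parabolic bundles. They treated the Riemann sphere with fixed marked points and complete flags. On a Zariski open \emph{regular locus} $\cN_{0}\subseteq\cN$ they defined the regularized critical value $\cS$ of the action and proved that\footnote{The signs are those of the present paper; see Remark \ref{rem:signs}.}
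\begin{equation}\label{eq:MT}
\del\cS=-\vartheta,\qquad \frac{\ii}{2}\,\del\delb\cS=\Omega-\OT\qquad\text{on }\cN_{0}.
\end{equation}
Here $\vartheta$ is a $(1,0)$-form built from the connection $d+h^{-1}\del h$, and $\OT$ is a linear combination of the Chern forms of the tautological line bundles $\ell_{ij}$. The construction rests on the Birkhoff--Grothendieck splitting. It does not apply on $\cN\setminus\cN_{0}$, at strictly semistable points, or in positive genus.

Potentials of a spectral nature are known in greater generality. For rational weights, Biswas and Raghavendra \cite{BR93,BR98} realized a multiple of $\Omega$ as the curvature of a Quillen metric by passing to a ramified covering, also for families of curves; see further \cite{Bis10,Bis23}. Local index theorems for Laplacians on surfaces with cusps were proved in \cite{TZ08,AR08}. In particular, the cohomology class of $\Omega$ is known. These works do not compute the WZNW action of the singular metric, and we know of no extension of \eqref{eq:MT} beyond the setting of \cite{MT21}.

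In this paper the restrictions on the genus, the flags, the weights and the locus are removed. We define a regularized action $\cS_{k}$ of $h$ relative to any smooth reference metric $k$. Our first two results hold for every holomorphic family of stable parabolic bundles over a family of pointed Riemann surfaces. Theorem \ref{thm:first} computes $\del\cS_{k}$, and Theorem \ref{thm:second} states that
\[
\frac{\ii}{2}\,\del\delb\cS_{k}=\Omega-\OT-\Omega_{k},
\]
where $\Omega_{k}$ is a fiber integral of the curvature of $k$. The reference metric can be eliminated by writing $h$ as a matrix function in a meromorphic frame. The WZNW action of this function, with its source terms, is then a potential for $\Omega$ near any given point (Corollary \ref{cor:local}).

The next two results are global, and concern a fixed pointed surface. By Theorem \ref{thm:compact}, the action defines a metric on the parabolic determinant bundle which is continuous on the compact moduli space $\Nb$. The weights need not be rational or generic. Theorem \ref{thm:theta} applies when the underlying bundles have degree $0$, which can always be arranged if one of the flags is complete. It produces in every genus a canonical function $\cS$ on the complement of a theta divisor $\Theta$, such that $\del\cS=-\vartheta$ there, and
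\begin{equation}\label{eq:intro}
\frac{\ii}{2}\,\del\delb\cS=\Omega-\OT-2\pi^{2}[\Theta]\qquad\text{as currents on }\cN.
\end{equation}
In genus $0$ we show that $\cN\setminus\Theta=\cN_{0}$ and that $\cS$ is the function of \cite{MT21} up to a constant. Thus \eqref{eq:intro} contains \eqref{eq:MT} and determines the singularity of the action. For compact $\cN$ it also shows that the condition $\cN_{0}=\cN$, under which $[\Omega]=[\OT]$ was obtained in \cite{MT21}, is necessary.

The proofs use the well-known relation between the WZNW action, Donaldson's functional and determinants of Cauchy--Riemann operators \cite{PW83,Don87,Don92}. Instead of cutting out discs around the marked points, we replace $h$ on them by a smooth diagonal metric. The dependence on this choice is an explicit constant, so the curvature can be computed without passing to a limit.

Section \ref{sec:bundles} fixes the notation for parabolic bundles and singular metrics. Section \ref{sec:families} treats families and the forms $\Omega$ and $\OT$. The action is constructed in Section \ref{sec:action}, and the theorems and their applications are proved in Section \ref{sec:main}.

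\section{Parabolic bundles and singular metrics}\label{sec:bundles}

\subsection{Parabolic bundles}\label{sec:pb}
Let $X$ be a compact Riemann surface of genus $g$ with marked points $z_{1},\dots,z_{n}$, where $2g-2+n>0$. Let $X_{0}$ be their complement. A parabolic bundle $E_{*}$ is a holomorphic bundle $E$ of rank $r$ with flags and real weights
\[
E_{z_{i}}=E_{i1}\supsetneq\dots\supsetneq E_{is_{i}}\supsetneq E_{i,s_{i}+1}=0,\qquad
\alpha_{i1}<\dots<\alpha_{is_{i}}<\alpha_{i1}+1.
\]
Put $m_{ij}=\dim E_{ij}/E_{i,j+1}$ and $\ell_{ij}=\det(E_{ij}/E_{i,j+1})$. Let $W_{i}$ be the diagonal matrix in which $\alpha_{ij}$ occurs $m_{ij}$ times. We always assume that the parabolic degree $\deg E+\sum_{i}\tr W_{i}$ is zero.

Passing to the subsheaf of sections whose value at $z_{i}$ lies in $E_{i,j+1}$ adds $1$ to $\alpha_{i1},\dots,\alpha_{ij}$. These \emph{Hecke modifications} are invertible, work in families, and preserve parabolic degree and stability. They can be used to move the weights into $[0,1)$ or, if one flag is complete, to make $\deg E=0$.

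For fixed numerical data, the polystable parabolic bundles are parametrized by an irreducible normal projective variety $\Nb$. The stable ones form a smooth open subset $\cN$, which we assume to be nonempty \cite{MS80,MY92,BH95}.

\subsection{Singular Hermitian metrics}
In a holomorphic frame, a Hermitian metric $h$ has Chern connection $\nabla_{h}=d+h^{-1}\del h$ and curvature $F_{h}=\delb(h^{-1}\del h)$. The Chern form of a line bundle is $\frac{\ii}{2\pi}F_{h}$. We fix local coordinates $\zeta_{i}$ centered at $z_{i}$ and write $d^{2}\zeta=\frac{\ii}{2}d\zeta\wedge d\bar\zeta$. In local computations we drop the index $i$ and write $W=\diag(w_{1},\dots,w_{r})$.

\begin{definition}
Let $W_{1},\dots,W_{n}$ be arbitrary real diagonal matrices. A \emph{singular metric} on $E$ with exponents $W_{i}$ is a smooth metric $h$ on $E|_{X_{0}}$ such that $h=|\zeta_{i}|^{2W_{i}}$ in some holomorphic frame of $E$ around $z_{i}$. Such a frame is called \emph{normal}. The exponents are \emph{parabolic} if the entries of each $W_{i}$ differ by less than $1$.
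\end{definition}

A normal frame is unique up to a constant unitary matrix commuting with $W$. Indeed, if two of them differ by $T$, then $U=\zeta^{W}T\zeta^{-W}$ is locally holomorphic and unitary, hence constant. Since $T=\zeta^{-W}U\zeta^{W}$ and $T^{-1}=\zeta^{-W}U^{*}\zeta^{W}$ are both bounded, $U_{ab}=0$ unless $w_{a}=w_{b}$.

For any exponents, denote the distinct entries of $W_{i}$ by $\alpha_{i1}<\alpha_{i2}<\cdots$. A normal frame $(e_{1},\dots,e_{r})$ defines the flag $E_{ij}=\operatorname{span}\{e_{a}(z_{i}):w_{a}\geq\alpha_{ij}\}$. Declaring the $e_{a}(z_{i})$ orthonormal defines norms on the lines $\ell_{ij}$.

We use the Mehta--Seshadri theorem in the following form \cite{MS80,Sim90,Biq91}. A parabolic bundle is polystable if and only if its flags and weights are induced by a flat singular metric. This metric is unique up to a parabolic automorphism, and its monodromy is irreducible exactly when the bundle is stable.

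In the other direction, let $\rho$ be a representation of $\pi_{1}(X_{0})$ with local monodromies conjugate to $e^{-2\pi\ii W_{i}}$, where the exponents are parabolic. Its flat bundle extends to a parabolic bundle $E^{\rho}_{*}$ by means of the single-valued frames
\begin{equation}\label{eq:deligne}
e=f\,\zeta^{W},
\end{equation}
where $f$ is a flat frame with monodromy $e^{-2\pi\ii W}$. If $\rho$ is unitary and $f$ is orthonormal, then $e$ is normal.

\section{The complex analytic theory of families}\label{sec:families}

\subsection{Admissible families}
Let $\pi:\cX\to B$ be a holomorphic family of compact Riemann surfaces $X_{t}$ over a complex manifold, with disjoint holomorphic sections $z_{i}$. Let $\cE$ be a holomorphic vector bundle on $\cX$. We work locally on $B$, and take the $\zeta_{i}$ to be holomorphic functions on $\cX$ near the sections.

\begin{definition}
A family $h$ of flat singular metrics on the bundles $\cE|_{X_{t}}$, with constant exponents, is \emph{admissible} if the following conditions hold.
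\begin{enumerate}
\item The metric $h$ is smooth away from the sections, and the normal frames $e$ can be chosen smooth in $(\zeta,t)$, including at $\zeta=0$.
\item The endomorphisms $\beta_{l}$ defined by $\delb e=e\sum_{l}\beta_{l}\,d\bar t_{l}$ have bounded $h$-norm near $\zeta=0$.
\end{enumerate}
\end{definition}

The matrices $\beta_{l}$ are holomorphic in $\zeta$. Condition (2) says that $|(\beta_{l})_{ab}|\,|\zeta|^{w_{a}-w_{b}}$ is bounded. It implies that $(\beta_{l})_{ab}$ vanishes at $\zeta=0$ when $w_{a}<w_{b}$, that is, that the flags vary holomorphically. For parabolic exponents the converse also holds.

\begin{lemma}\label{lem:smooth}
For a holomorphic family of stable parabolic bundles, the flat singular metrics can be chosen, locally on $B$, to form an admissible family. The metrics and their normal frames can also be chosen to depend smoothly on the weights.
\end{lemma}
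\begin{proof}
Call a logarithmic connection on $E=\cE|_{X_{t}}$ \emph{adapted} if its residues preserve the flags and act on $E_{ij}/E_{i,j+1}$ by $\alpha_{ij}$. Adapted connections exist by the Mehta--Seshadri theorem. They form an affine space over $H^{0}(X_{t},\cV_{t})$, where $\cV$ is the sheaf of relative $\End\cE$-valued $1$-forms with simple poles whose residues map $E_{ij}$ into $E_{i,j+1}$.

By Serre duality and stability, $\dim H^{1}(X_{t},\cV_{t})=1$ for all $t$. Hence the direct images of $\cV$ are locally free and commute with base change. The obstruction to gluing local adapted relative connections is a section of $R^{1}\pi_{*}\cV$ that vanishes at every point, so it is zero. Thus the adapted connections form a holomorphic affine bundle over $B$.

Let $\Lambda$ be a small neighborhood of the given weights among those with the same multiplicities and parabolic degree $0$. After shrinking $B$, stability holds on $B\times\Lambda$. An affine combination of adapted connections is adapted to the same combination of weights. So the affine bundles fit into a smooth affine bundle $\cC\to B\times\Lambda$.

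As the exponents are parabolic, an adapted connection equals $d+W d\zeta/\zeta$ in a suitable holomorphic frame. Its local monodromy is therefore conjugate to $e^{-2\pi\ii W}$. Let $\cM$ be the space of pairs consisting of a point of $\Lambda$ and a class of irreducible representations with these local monodromies. Let $\cM^{u}\subset\cM$ be the unitary locus. Near a unitary point both are manifolds submersing onto $\Lambda$. Their vertical tangent spaces are the parabolic cohomology groups $H^{1}_{P}(\mathfrak{gl}(r))$ and $H^{1}_{P}(\mathfrak{u}(r))$ of the adjoint representation \cite{Wei64,MS80}.

At a unitary connection, the derivative of the monodromy map $\cC\to\cM$ along the fiber of $\cC$ is, up to sign, the inclusion of $H^{0}(X_{t},\cV_{t})=H^{1,0}$ in the Hodge decomposition
\[
H^{1}_{P}(\mathfrak{u}(r))\otimes\CC=H^{1,0}\oplus\overline{H^{1,0}}
\]
into square integrable harmonic forms \cite{Zuc79}. The subspace $H^{1,0}$ is a real complement to $H^{1}_{P}(\mathfrak{u}(r))$. By the implicit function theorem, the unitary connections form a smooth section of $\cC$.

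The invariant metrics can now be chosen smoothly. So can the orthonormal flat frames $f$ in \eqref{eq:deligne}, because the eigenvalues of the local monodromy have constant multiplicities. The normal frames are then smooth for $\zeta\neq0$ and holomorphic in $\zeta$, so they are smooth at $\zeta=0$ by Cauchy's formula. Condition (2) holds since the flags are holomorphic.
\end{proof}

\subsection{Meromorphic frames}
The next lemma is our substitute for the Birkhoff--Grothendieck splitting. The frames are of the kind used in Tyurin's parametrization of vector bundles; cf.\ \cite{BHu19}.

\begin{lemma}\label{lem:frame}
Let $h$ be an admissible family on $\cE$. Near any point of $B$ there is a meromorphic frame of $\cE$ in which $h$ is an admissible family on the trivial bundle $\cO^{r}$, with additional marked points having exponents $-I$ or $\diag(0,\dots,0,1)$.
\end{lemma}
\begin{proof}
Let $Q$ be a sum of disjoint sections of $\pi$ that avoid the $z_{i}$. Take enough of them that $\cE(Q)$ is globally generated and has no $H^{1}$ on the given fiber. By Sard's theorem, the determinant of $r$ general sections on this fiber has simple zeros, none of them on $Q$ or at the $z_{i}$. The sections extend to nearby fibers, and the zeros form disjoint holomorphic sections $y_{c}$. We obtain an inclusion $\cO^{r}\subset\cE(Q)$.

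Near $Q$ or $y_{c}$, let $f$ be a smooth orthonormal frame of $\cE$ which is flat along the fibers. At $y_{c}$ choose its last vector orthogonal to the hyperplane spanned by the $r$ sections. Put $W=-I$ along $Q$ and $W=\diag(0,\dots,0,1)$ along $y_{c}$. Then $f\zeta^{W}$ is a normal frame of $\cO^{r}$, smooth by Cauchy's formula. Since $\zeta^{W}$ is holomorphic, the endomorphisms $\beta_{l}$ for $f\zeta^{W}$ are the same as for $f$. They are therefore bounded.
\end{proof}

\subsection{The curvature near a marked point}
The $(1,1)$-forms below are determined by their restrictions to holomorphic discs. In computations we may therefore assume that $B$ is a disc with coordinate $t$, and write $\delb e=e\beta\,d\bar t$.

For a real function $\phi(\zeta)$, consider the metric that equals $e^{\phi W}$ in the normal frame. The adjoint and the norm of $\beta$ in this metric are
\[
\beta^{\dagger}=e^{-\phi W}\beta^{*}e^{\phi W},\qquad
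|\beta|^{2}=\tr(\beta\beta^{\dagger})=\sum_{a,b}|\beta_{ab}|^{2}e^{(w_{a}-w_{b})\phi}.
\]
Its Chern connection on the total space is
\begin{equation}\label{eq:conn}
d+W\phi_{\zeta}\,d\zeta+\beta\,d\bar t-\beta^{\dagger}dt.
\end{equation}

\begin{lemma}\label{lem:local}
The curvature $F$ of \eqref{eq:conn} satisfies
\begin{equation}\label{eq:local}
\tfrac14\tr(F\wedge F)=\ii\left(\del_{\zeta}\del_{\bar\zeta}|\beta|^{2}+2\phi_{\zz}\re\tr(W\beta_{t})\right)d^{2}\zeta\wedge dt\wedge d\bar t.
\end{equation}
\end{lemma}
\begin{proof}
The components of $F$ are
\begin{align*}
F_{\zz}&=-W\phi_{\zz},& F_{\zeta\bar t}&=\beta_{\zeta}+\phi_{\zeta}[W,\beta],\\
F_{t\bar\zeta}&=\del_{\bar\zeta}\beta^{\dagger}=(F_{\zeta\bar t})^{\dagger},& F_{t\bar t}&=\beta_{t}+\del_{\bar t}\beta^{\dagger}+[\beta,\beta^{\dagger}].
\end{align*}
The left side of \eqref{eq:local} equals $\ii\,(|F_{\zeta\bar t}|^{2}-\tr(F_{\zz}F_{t\bar t}))\,d^{2}\zeta\wedge dt\wedge d\bar t$, and
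\[
-\tr(F_{\zz}F_{t\bar t})=2\phi_{\zz}\re\tr(W\beta_{t})+\phi_{\zz}\tr([W,\beta]\beta^{\dagger}).
\]
For a holomorphic function $u$ and a real number $w$ one has
\[
\del_{\zeta}\del_{\bar\zeta}\big(|u|^{2}e^{w\phi}\big)=\big(|u_{\zeta}+w\phi_{\zeta}u|^{2}+w\phi_{\zz}|u|^{2}\big)e^{w\phi}.
\]
Summing this over $u=\beta_{ab}$, $w=w_{a}-w_{b}$ gives \eqref{eq:local}.
\end{proof}

For $h$ itself, $\phi=\log|\zeta|^{2}$ and $|F_{t\bar\zeta}|^{2}=\del_{\zeta}\del_{\bar\zeta}|\beta|^{2}$. Let $M(\varrho)$ be the mean of $|\beta|^{2}$ over the circle $|\zeta|=\varrho$. By admissibility, $M$ is a finite sum of terms $\varrho^{\sigma}P(\varrho^{2})$, with $\sigma\geq0$ and $P$ a convergent power series. Hence $\varrho M'(\varrho)\to0$ as $\varrho\to0$, and Green's formula gives
\begin{equation}\label{eq:flux}
\int_{0<|\zeta|<\delta}|F_{t\bar\zeta}|^{2}\,d^{2}\zeta=\frac{\pi}{2}\,\delta M'(\delta).
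\end{equation}

\subsection{K\"ahler form and tautological line bundles}
Let $\xi\in T^{1,0}_{t}B$ and $X=X_{t}$. Choose a smooth $(1,0)$-vector field $v$ along $X$ which lifts $\xi$ and satisfies $d\zeta_{i}(v)=0$ near $z_{i}$. Then $\nu=\delb v$ is a Beltrami differential representing the deformation of the pointed surface. Put
\[
\mu_{\xi}=(\iota_{v}F_{h})|_{X_{0}},
\]
where $F_{h}$ is the curvature on the total space. Since $h$ is flat on the fibers, this $(0,1)$-form does not depend on $v$. It is square integrable by \eqref{eq:flux}.

The derivative of the flat connection in the real direction $\xi+\bar\xi$ is the closed form $(\iota_{v+\bar v}F_{h})|_{X_{0}}=\mu_{\xi}-\mu_{\xi}^{\dagger}$. Applying this also to $\ii\,\xi$ shows that $\mu_{\xi}$ is closed. It is therefore the harmonic $(0,1)$-form that represents the variation of the monodromy. Define
\begin{equation}\label{eq:Omega}
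\Omega(\xi,\bar\xi)=\frac{\ii}{2}\|\mu_{\xi}\|^{2},\qquad \|u\,d\bar z\|^{2}=2\int_{X_{0}}|u|^{2}d^{2}z.
\end{equation}
For a fixed pointed surface this is the Narasimhan--Atiyah--Bott form, normalized as in \cite{TZ08,MT21}. In general it is the pullback of the same symplectic form under the monodromy map. As in the proof of Lemma \ref{lem:local}, $\Omega$ is the integral of $\frac14\tr(F_{h}\wedge F_{h})$ over the punctured fibers.

The lines $\ell_{ij}$ form holomorphic Hermitian line bundles on $B$. Denote their Chern forms by $\Omega_{ij}$, and put
\[
\OT=-2\pi^{2}\sum_{i,j}\alpha_{ij}\Omega_{ij}.
\]
In the unit frame of $\ell_{ij}$ given by a normal frame, the $\delb$-operator is $\delb+u\,d\bar t$, where $u$ is the trace of the $j$-th diagonal block of $\beta|_{\zeta=0}$. The curvature is $2\re(u_{t})\,dt\wedge d\bar t$. Hence
\begin{equation}\label{eq:OT}
\OT=-2\pi\ii\sum_{i}\re\tr(W_{i}\beta_{t})\big|_{\zeta_{i}=0}\,dt\wedge d\bar t.
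\end{equation}

\section{The WZNW action}\label{sec:action}

\subsection{The functional for smooth metrics}
Let $k$ and $h$ be smooth metrics on a holomorphic bundle over $X$, joined by a path $h_{s}$. Donaldson's functional
\begin{equation}\label{eq:Don}
S(k,h)=\ii\int_{0}^{1}ds\int_{X}\tr\big(h_{s}^{-1}\dot h_{s}\,F_{h_{s}}\big)
\end{equation}
does not depend on the path \cite{Don85}. In particular, $S(k,k')+S(k',h)=S(k,h)$.

On the trivial bundle, with $k=I$, it is the WZNW action \cite{Don92}. Explicitly, write $h=c^{*}c$ with $c$ upper triangular and positive on the diagonal, and put $\omega=dc\,c^{-1}$. Then
\begin{equation}\label{eq:L}
S(I,h)=\int_{X}L(h),\qquad L(h)=\frac{\ii}{2}\tr\big(h^{-1}\del h\wedge h^{-1}\delb h-\omega\wedge\omega^{*}\big).
\end{equation}
Indeed, both sides vanish at $h=I$. They have the same first variation, because $3\,d\tr(\omega\wedge\omega^{*})=\tr(h^{-1}dh)^{3}$ \cite[Section 4.2]{MT21}.

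The following transgression formulas go back to Bott and Chern \cite{BC65}. For a smooth metric $k$ on $\cE\to\cX$, put
\[
\Omega_{k}=\tfrac14\,\pi_{*}\tr(F_{k}\wedge F_{k}).
\]

\begin{lemma}\label{lem:BC}
Let $k,h$ be smooth metrics on $\cE$, and let $A=\nabla_{h}-\nabla_{k}$ on $\cX$. The function $S(k,h)$ on $B$ satisfies
\[
\del S=\frac{\ii}{2}\,\pi_{*}\tr\big(A\wedge(F_{h}+F_{k})\big),\qquad \frac{\ii}{2}\,\del\delb S=\Omega_{h}-\Omega_{k}.
\]
\end{lemma}
\begin{proof}
Along a path of metrics put $u=h^{-1}\dot h$. Then $\dot A=\nabla_{h}^{1,0}u$ and $F_{h}-F_{k}=\delb A$. By the Bianchi identity,
\[
\frac{d}{ds}\tr\big(A\wedge(F_{h}+F_{k})\big)=2\,\del\tr(uF_{h})-\delb\tr(A\wedge\dot A).
\]
The fiber integral of a $(2,0)$-form is zero, so integration gives the first formula. The second follows by applying $\delb$.
\end{proof}

\subsection{The functional for singular metrics}
A \emph{cap} is a smooth real radial function $\phi(\zeta)$ which equals $\log|\zeta|^{2}$ outside a small disc. By the mean value property,
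\begin{equation}\label{eq:mean}
\int u\,\phi_{\zz}\,d^{2}\zeta=\pi u(0)\qquad\text{for every harmonic function }u.
\end{equation}
We shall use the caps $\phi^{\delta}(\zeta)=\psi(\zeta/\delta)+\log\delta^{2}$, where $\psi$ is a fixed smooth radial function equal to $\log|\zeta|^{2}$ for $|\zeta|\geq\frac12$.

Given a singular metric $h$, let $h_{\phi}$ equal $e^{\phi(\zeta_{i})W_{i}}$ in the normal frames near the $z_{i}$, and $h$ elsewhere. This is a smooth metric on $E$, independent of the choice of normal frames.

\begin{definition}
The \emph{regularized action} of $h$ relative to a smooth metric $k$ is
\begin{equation}\label{eq:Sk}
\cS_{k}[h]=S(k,h_{\phi})+\sum_{i}\tr W_{i}^{2}\int\phi\,\phi_{\zz}\,d^{2}\zeta.
\end{equation}
Given nonzero vectors $e_{ij}\in\ell_{ij}$, the \emph{action with sources} is
\[
\cK_{k}[h]=\cS_{k}[h]+2\pi\sum_{i,j}\alpha_{ij}\log\|e_{ij}\|^{2}.
\]
In a family, the $e_{ij}$ are taken to be local holomorphic frames.
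\end{definition}

\begin{proposition}\label{prop:var}
The number $\cS_{k}[h]$ does not depend on the cap. Consider a smooth path of singular metrics on $E$, given on fixed discs and in fixed holomorphic frames by $h=G_{i}^{*}|\zeta_{i}|^{2W_{i}}G_{i}$ with $G_{i}$ holomorphic and invertible. The exponents may vary. Then
\begin{equation}\label{eq:Sdot}
\dot\cS_{k}=\ii\int_{X_{0}}\tr(h^{-1}\dot h\,F_{h})-4\pi\sum_{i}\re\tr\big(W_{i}\dot G_{i}G_{i}^{-1}\big)\big|_{\zeta_{i}=0}.
\end{equation}
If the flags and the vectors $e_{ij}$ are fixed, then
\begin{equation}\label{eq:Kdot}
\dot\cK_{k}=\ii\int_{X_{0}}\tr(h^{-1}\dot h\,F_{h})+2\pi\sum_{i,j}\dot\alpha_{ij}\log\|e_{ij}\|^{2}.
\end{equation}
In particular, for fixed flags and exponents, the critical points of $\cK_{k}$ are exactly the flat metrics.
\end{proposition}
\begin{proof}
Let the cap vary as well. On the disc, in the normal frame, we have $\ii F_{h_{\phi}}=-2W\phi_{\zz}\,d^{2}\zeta$ and
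\[
\tr\big(Wh_{\phi}^{-1}\dot h_{\phi}\big)=2\re\tr(W\dot GG^{-1})+\dot\phi\tr W^{2}+\phi\tr(W\dot W).
\]
Insert this in \eqref{eq:Don}. The first term is harmonic, so by \eqref{eq:mean} it gives the sum in \eqref{eq:Sdot}. Since $\dot\phi$ has compact support,
\[
\frac{d}{ds}\Big(\tr W^{2}\int\phi\,\phi_{\zz}\,d^{2}\zeta\Big)=2\int\big(\dot\phi\tr W^{2}+\phi\tr(W\dot W)\big)\phi_{\zz}\,d^{2}\zeta,
\]
and this cancels the other two terms. This proves \eqref{eq:Sdot} and the independence of the cap.

If the flags are fixed, choose the fixed frames compatible with them and with the $e_{ij}$. Then $G_{i}(0)$ is block triangular, and $\|e_{ij}\|$ is the modulus of the determinant of its $j$-th diagonal block. Formula \eqref{eq:Kdot} follows.
\end{proof}

The next result compares \eqref{eq:Sk} with the cut-off used in \cite{MT21}. Let $X_{\delta}$ be the complement of the discs $|\zeta_{i}|<\delta$.

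\begin{proposition}\label{prop:cutoff}
For a singular metric with parabolic exponents on the trivial bundle,
\[
\cS_{I}[h]=\lim_{\delta\to0}\Big(\int_{X_{\delta}}L(h)+2\pi\log\delta\sum_{i}\tr W_{i}^{2}\Big).
\]
\end{proposition}
\begin{proof}
Use the cap $\phi=\phi^{\delta}$ and substitute $\zeta=\delta u$. Write $\delta^{W}G(0)=Uc_{0}$, with $U$ unitary and $c_{0}$ upper triangular with positive diagonal. For $|u|\leq1$,
\[
h_{\phi}=c_{0}^{*}\,U^{*}T^{*}e^{\psi(u)W}TU\,c_{0},\qquad T(u)=\delta^{W}G(\delta u)G(0)^{-1}\delta^{-W}.
\]
Since the exponents are parabolic, $T\to I$ in $C^{1}$ as $\delta\to0$.

The form $L$ is conformally invariant and is unchanged by $h\mapsto c_{0}^{*}hc_{0}$, while $U$ stays in a compact group. So the integral of $L(h_{\phi})$ over the disc differs by $o(1)$ from that of $L(U^{*}e^{\psi W}U)$. The map $U^{*}e^{\psi W}U$ factors through $\RR$, so its term $\omega\wedge\omega^{*}$ vanishes. The remaining term gives $\tr W^{2}\int_{|u|\leq1}|\psi_{u}|^{2}d^{2}u$. On the other hand, $\psi$ vanishes on the unit circle, so
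\[
\int\phi\,\phi_{\zz}\,d^{2}\zeta=2\pi\log\delta-\int_{|u|\leq1}|\psi_{u}|^{2}d^{2}u.
\]
The claim now follows from \eqref{eq:L} and \eqref{eq:Sk}.
\end{proof}

\section{Main results}\label{sec:main}

Let $h$ be an admissible family on $\cE\to\cX$, and let $k$ be any smooth metric on $\cE$. The metric $h_{\phi}$ is smooth on the total space, so $\cS_{k}=\cS_{k}[h]$ and $\cK_{k}=\cK_{k}[h]$ are smooth functions on $B$. By Lemma \ref{lem:smooth}, Theorems \ref{thm:first} and \ref{thm:second} apply to every holomorphic family of stable parabolic bundles.

\subsection{The first variation of the action}
\begin{theorem}\label{thm:first}
Suppose that the exponents are parabolic, and put $A=\nabla_{h}-\nabla_{k}$. For $\xi\in T^{1,0}_{t}B$ with lift $v$ and Beltrami differential $\nu=\delb v$,
\begin{equation}\label{eq:first}
\del\cS_{k}(\xi)=-\ii\int_{X_{0}}\tr\Big(A\wedge\mu_{\xi}-\tfrac12A\wedge A(\nu)-A(v)F_{k}\Big).
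\end{equation}
The integral converges absolutely.
\end{theorem}
For the trivial bundle on a fixed pointed sphere, with $k=I$, only the first term survives. It is the form $-\vartheta$ of \cite[Theorem 1]{MT21}.

\begin{proof}
We first prove \eqref{eq:first} with $A'=\nabla_{h_{\phi}}-\nabla_{k}$ and $\mu'=(\iota_{v}F_{h_{\phi}})|_{X}$ in place of $A$ and $\mu_{\xi}$. Put $\mu^{k}=(\iota_{v}F_{k})|_{X}$. Lemma \ref{lem:BC} gives
\[
\del\cS_{k}(\xi)=\frac{\ii}{2}\int_{X}\tr\big(A'(v)(2F_{k}+\delb A')-A'\wedge(\mu'+\mu^{k})\big).
\]
On $X$ we have $\mu'-\mu^{k}=\iota_{v}\delb A'=A'(\nu)-\delb(A'(v))$. By Stokes' theorem,
\[
\int_{X}\tr\big(A'(v)\,\delb A'\big)=\int_{X}\tr\big(A'\wedge\delb(A'(v))\big)=\int_{X}\tr\big(A'\wedge(A'(\nu)-\mu'+\mu^{k})\big).
\]
Substitution gives the formula for $A'$ and $\mu'$.

Now take $\phi=\phi^{\delta}$ and let $\delta\to0$. The left side does not depend on $\delta$. Near a marked point, $\nu=0$ and $\mu'=\del_{\bar\zeta}\beta^{\dagger}d\bar\zeta$. In the normal frame, $A'$ is the sum of $W\phi_{\zeta}d\zeta-\beta^{\dagger}dt$ and a smooth form independent of $\delta$.

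Put $\varrho=\max(|\zeta|,\delta)$ and $\gamma=\max|w_{a}-w_{b}|<1$. Uniformly in $\delta$, we have $e^{\phi}\asymp\varrho^{2}$ and $\phi_{\zeta}=O(\varrho^{-1})$. Recall that $\beta_{ab}=O(|\zeta|)$ when $w_{a}<w_{b}$. Hence the entries $\bar\beta_{ab}e^{(w_{a}-w_{b})\phi}$ of $\beta^{\dagger}$, and their $\bar\zeta$-derivatives, are $O(\varrho^{-1}+\varrho^{-2\gamma})$. In the trace, $W\phi_{\zeta}$ meets only the diagonal entries of $\mu'$, which are bounded. The integrand is therefore dominated by a multiple of the integrable function $|\zeta|^{-1}+|\zeta|^{-2\gamma}$, and we may pass to the limit.
\end{proof}

\subsection{The second variation of the action}
\begin{theorem}\label{thm:second}
For an admissible family with arbitrary exponents,
\[
\frac{\ii}{2}\,\del\delb\cS_{k}=\Omega-\OT-\Omega_{k},\qquad
\frac{\ii}{2}\,\del\delb\cK_{k}=\Omega-\Omega_{k}.
\]
\end{theorem}
\begin{proof}
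The two formulas are equivalent by the definition of $\OT$. By Lemma \ref{lem:BC}, it suffices to show that $\Omega_{h_{\phi}}=\Omega-\OT$. Take $\phi=\phi^{\delta}$. Over $X_{\delta}$ the integrands of $\Omega_{h_{\phi}}$ and $\Omega$ coincide. Over a disc $|\zeta|<\delta$ we integrate \eqref{eq:local}.

The metrics $h_{\phi}$ and $h$ agree near the boundary of the disc. So by Green's formula the integral of $\del_{\zeta}\del_{\bar\zeta}|\beta|^{2}$ is $\frac{\pi}{2}\delta M'(\delta)$. By \eqref{eq:flux} and \eqref{eq:Omega}, this term gives exactly the contribution of the punctured disc to $\Omega$.

The function $\re\tr(W\beta_{t})$ is harmonic in $\zeta$. By \eqref{eq:mean}, the other term gives $2\pi\ii\re\tr(W\beta_{t})|_{\zeta=0}\,dt\wedge d\bar t$. By \eqref{eq:OT}, the sum of these over the marked points is $-\OT$.
\end{proof}

\begin{corollary}\label{cor:local}
Consider a holomorphic family of stable parabolic bundles over a family of pointed Riemann surfaces of any genus. Near any point of the base, write the flat metric as a matrix function $h$ in the frame of Lemma \ref{lem:frame}. Then the critical value $\cK_{I}[h]$ of the WZNW action, with sources at the original and the additional marked points, satisfies
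\[
\frac{\ii}{2}\,\del\delb\cK_{I}=\Omega.
\]
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:second} to $\cO^{r}$ with $k=I$. We have $\Omega_{I}=0$. The form $\Omega$ is unchanged when finitely many points are removed from the fibers.
\end{proof}

\subsection{The compact moduli space}
In this subsection the pointed surface is fixed. Choose a conformal metric on $X$ and a theta characteristic $\kappa$ with the induced metric. For a holomorphic bundle $\cE$ on $X\times B$, put
\[
\lambda=\big(\det R\pi_{*}(\cE\otimes\kappa)\big)^{-1}.
\]
A smooth metric $k$ on $\cE$ defines a smooth Quillen metric $\|\cdot\|_{k}$ on $\lambda$. The curvature and anomaly formulas \cite{Qui85,Don87,BGS88} state that
\begin{equation}\label{eq:Q}
2\pi^{2}c_{1}(\lambda,\|\cdot\|_{k})=\Omega_{k},\qquad \|\cdot\|_{k'}^{2}=e^{-S(k,k')/2\pi}\|\cdot\|_{k}^{2}.
\end{equation}
For a flat singular metric $h$, we give $\lambda$ the norm
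\begin{equation}\label{eq:norm}
\|\cdot\|^{2}=e^{-\cS_{k}[h]/2\pi}\|\cdot\|_{k}^{2}.
\end{equation}
By \eqref{eq:Q} it is a constant multiple of $\|\cdot\|^{2}_{h_{\phi}}$, so it does not depend on $k$. In an admissible family, Theorem \ref{thm:second} gives
\begin{equation}\label{eq:c1}
2\pi^{2}c_{1}(\lambda,\|\cdot\|)=\Omega-\OT.
\end{equation}

An $\RR$-line bundle is a formal product of real powers of line bundles. Local frames and metrics on it are understood factor by factor. The \emph{parabolic determinant bundle} is
\[
\cP=\lambda\otimes\bigotimes_{i,j}\ell_{ij}^{-\alpha_{ij}}.
\]

\begin{theorem}\label{thm:compact}
For arbitrary real weights, $\cP$ descends to an $\RR$-line bundle on $\Nb$. The norm \eqref{eq:norm} and the norms on the $\ell_{ij}$ define a metric on it which is continuous on $\Nb$ and smooth on $\cN$, with Chern form $\Omega/2\pi^{2}$. For a local frame $s$ of $\cP$ near any point of $\Nb$, the function $-2\pi\log\|s\|^{2}$ is a continuous plurisubharmonic potential for $\Omega$.
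\end{theorem}
\begin{proof}
Recall the construction of $\Nb$ \cite{MS80,MY92,BH95}. It is a good quotient $Z/\!/\GL(N,\CC)$, where the smooth variety $Z$ parametrizes semistable parabolic bundles with a basis of sections of a fixed large twist. The stabilizers are the groups of parabolic automorphisms, and the closed orbits are those of the polystable bundles. Over $\cN$ the quotient map has local holomorphic sections.

\emph{Descent.} Let $\Pi$ be the smallest rational linear subspace containing the vector $(1,(\alpha_{ij}))$. This vector is a real linear combination of integer points of $\Pi$. It therefore suffices to prove descent and continuity for the line bundles
\[
\cP_{x}=\lambda^{x_{0}}\otimes\bigotimes_{i,j}\ell_{ij}^{-x_{ij}},\qquad x=(x_{0},(x_{ij}))\in\Pi\text{ integral}.
\]
Write a polystable bundle as $\bigoplus_{a}E^{a}_{*}\otimes V_{a}$, where the $E^{a}_{*}$ are stable and pairwise non-isomorphic, with multiplicities $m_{ij}^{a}$. We have $\chi(E^{a}\otimes\kappa)=\deg E^{a}$. So an automorphism $(g_{a})\in\prod_{a}\GL(V_{a})$ acts on the fiber of $\cP_{x}$ by
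\[
\prod_{a}(\det g_{a})^{-x_{0}\deg E^{a}-\sum_{i,j}x_{ij}m^{a}_{ij}}.
\]
Each exponent is an integral linear form in $x$. It vanishes at $(1,(\alpha_{ij}))$, because $E^{a}_{*}$ has parabolic degree $0$. Hence it vanishes on $\Pi$. By Kempf's lemma \cite[Th\'eor\`eme 2.3]{DN89}, an equivariant line bundle descends if the stabilizers of points with closed orbit act trivially on its fibers. Thus $\cP_{x}$ descends to $\Nb$.

Two flat singular metrics on a polystable bundle differ by an automorphism. They therefore define the same norm on the fiber of $\cP_{x}$. So the metric is well defined at every point of $\Nb$.

\emph{Continuity.} Let $\cR_{\CC}$ be the variety of representations of $\pi_{1}(X_{0})$ with local monodromies conjugate to $e^{-2\pi\ii W_{i}}$. Let $\cR\subset\cR_{\CC}$ be the compact set of representations into $\mathrm{U}(r)$. The eigenspaces of the local monodromies vary holomorphically. So \eqref{eq:deligne} makes the bundles $E^{\rho}_{*}$ into a holomorphic family over $\cR_{\CC}$.

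Semistability is an open condition. Near a point of $\cR$, this family is therefore induced by a holomorphic map to $Z$, obtained by choosing bases of sections. It follows that the map $\cR\to\Nb$ is continuous. It is surjective by the Mehta--Seshadri theorem. Since $\cR$ is compact and $\Nb$ is Hausdorff, it is a topological quotient map.

For $\rho\in\cR$, the orthonormal frames in \eqref{eq:deligne} can locally be chosen continuous in $\rho$. Irreducibility plays no role here. Hence the norms on the $\ell_{ij}$ are continuous in $\rho$, and the metrics $h_{\phi}$ are continuous in $\rho$ for the $C^{\infty}$ topology. Take for $k$ a smooth metric on the universal bundle over $X\times Z$. By \eqref{eq:Don}, $S(k,h_{\phi})$ is continuous in $\rho$, and then so is the norm \eqref{eq:norm}. The norm of a local frame of $\cP_{x}$ is thus continuous after pullback to $\cR$. It is therefore continuous on $\Nb$.

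\emph{Curvature.} On $\cN$ there are local universal families. Lemma \ref{lem:smooth} gives smoothness, and \eqref{eq:c1} gives $2\pi^{2}c_{1}(\cP)=\Omega$. Finally, a continuous function on a normal variety is plurisubharmonic if it is so outside a nowhere dense analytic set \cite{GR56}.
\end{proof}

Suppose now that $\deg E=0$. Then $\sum m_{ij}\alpha_{ij}=0$, so $\OT$ is unchanged when $h$ is multiplied by a function on the base. Hence $\OT$ is a global form on $\cN$. The bundle $\lambda$ has a canonical section $\theta$, which vanishes exactly where $H^{0}(X,E\otimes\kappa)\neq0$. Its Quillen norm is $\|\theta\|_{k}^{2}=\det\Delta_{k}$, where $\Delta_{k}=\delb^{*}\delb$ acts on $E\otimes\kappa$ \cite{Qui85}. The stack of bundles with flags of the given type is irreducible, and $\theta\neq0$ at a general sum of line bundles of degree $0$. Therefore $\theta$ defines a divisor $\Theta$ on $\cN$, possibly empty.

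Off $\Theta$, the bundle $E\otimes\kappa$ has a Szeg\H{o} kernel $P(z,w)\sqrt{dz}\sqrt{dw}/(z-w)$, where $P(z,w):E_{w}\to E_{z}$ and $P(w,w)=I$. To first order in $z-w$, the map $P$ is the parallel transport of a holomorphic connection $\nabla^{\theta}$ on $E$; see \cite{BZB03}. In these terms, Quillen's formula \cite{Qui85} for the variation of the determinant reads
\begin{equation}\label{eq:Qvar}
(\del\log\det\Delta_{k})(\xi)=\frac{\ii}{2\pi}\int_{X}\tr\big((\nabla_{k}-\nabla^{\theta})\wedge\iota_{\xi}F_{k}\big).
\end{equation}
Define a $(1,0)$-form on $\cN\setminus\Theta$ by
\[
\vartheta(\xi)=\ii\int_{X_{0}}\tr\big((\nabla_{h}-\nabla^{\theta})\wedge\mu_{\xi}\big).
\]

\begin{theorem}\label{thm:theta}
Let $\deg E=0$. The function
\[
\cS=\cS_{k}[h]-2\pi\log\det\Delta_{k}=-2\pi\log\|\theta\|^{2}
\]
depends neither on $k$ nor on the choice of the flat metric $h$, and $e^{-\cS/2\pi}$ is continuous on $\Nb$. On $\cN\setminus\Theta$ the function $\cS$ is smooth and $\del\cS=-\vartheta$. As currents on $\cN$,
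\begin{equation}\label{eq:current}
\frac{\ii}{2}\,\del\delb\cS=\Omega-\OT-2\pi^{2}[\Theta].
\end{equation}
\end{theorem}
\begin{proof}
Up to a constant factor, $e^{-\cS/2\pi}$ equals $\det\Delta_{h_{\phi}}$. Two choices of $h$ give isomorphic Hermitian bundles $(E,h_{\phi})$, so this is a function on $\Nb$. Its pullback to $\cR$ is continuous by the proof of Theorem \ref{thm:compact}, and hence it is continuous. Formula \eqref{eq:current} follows from \eqref{eq:c1} and the Poincar\'e--Lelong formula. For the first variation, apply \eqref{eq:Qvar} with $k=h_{\phi}$ and $\phi=\phi^{\delta}$. The estimates in the proof of Theorem \ref{thm:first} allow us to let $\delta\to0$.
\end{proof}

\subsection{Applications}
Consider first the setting of \cite{MT21}. Thus $X=\CC\PP^{1}$, $z_{n}=\infty$, the flags are complete and the weights lie in $[0,1)$. Write $\deg E=mr+p$ with $0\leq p<r$. The regular locus $\cN_{0}$ consists of the bundles $E\cong\cO(m)^{r-p}\oplus\cO(m+1)^{p}$ for which $E_{n,p+1}$ is transverse to the fiber of $\cO(m+1)^{p}$ at $\infty$.

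Let $\tilde E$ be the Hecke modification consisting of the sections of $E(-m\cdot\infty)$ whose value at $\infty$ lies in $E_{n,p+1}$. It has degree $0$. Its weights at $\infty$ are $\alpha_{nj}+m+1$ for $j\leq p$ and $\alpha_{nj}+m$ for $j>p$. These are the shifted weights that appear in \cite[Theorem 2]{MT21}. We form $\cS$, $\OT$ and $\Theta$ from $\tilde E$, with $\zeta_{i}=z-z_{i}$ and $\zeta_{n}=1/z$.

\begin{corollary}\label{cor:sphere}
One has $\cN_{0}=\cN\setminus\Theta$, and the action of \cite{MT21} differs from $\cS$ by a constant. Consequently that action is bounded below, equals $-2\pi\log|\theta|^{2}$ plus a smooth function near every point of $\cN\setminus\cN_{0}$, and satisfies \eqref{eq:current}. If $\cN$ is compact, then $[\Omega]=[\OT]$ if and only if $\cN_{0}=\cN$.
\end{corollary}
\begin{proof}
The space $H^{0}(\tilde E(-1))$ is the kernel of the evaluation map from $H^{0}(E(-m-1))$ to the $p$-dimensional space $E_{\infty}/E_{n,p+1}$. Suppose that it is zero. Since $\chi(E(-m-1))=p$, we get $H^{1}(E(-m-1))=0$, so all summands of $E$ have degree at least $m$. No nonzero section of $E(-m-1)$ vanishes at $\infty$, so they have degree at most $m+1$. For this splitting type, injectivity of the evaluation is the transversality condition. Hence $\cN_{0}=\cN\setminus\Theta$.

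By \cite[Section 4.3]{MT21}, the matrix function $h$ used there is a flat singular metric on the trivial bundle, with the monodromy and exponents of $\tilde E$. By \eqref{eq:deligne} it is the metric of $\tilde E$ in a global frame. The action of \cite{MT21} is the limit in Proposition \ref{prop:cutoff}, with added contour terms. These are constant multiples of the circle means of
\[
\tr\big(W|\zeta|^{-2W}\hat G^{*}|\zeta|^{2W}\hat G\big),\qquad \hat G=I+O(\zeta).
\]
For parabolic exponents this expression tends to the constant $\tr W$. The number $\det\Delta_{I}$ for the trivial bundle is also a constant. This identifies the two functions, and Theorem \ref{thm:theta} applies.

Finally, $[\Omega]-[\OT]=2\pi^{2}[\Theta]$, and a nonzero effective divisor on a compact K\"ahler manifold has nonzero class.
\end{proof}

\begin{remark}\label{rem:signs}
The identity $\del\cS=-\vartheta$ has the same sign here and in \cite{MT21}. With our conventions, which include $(dt\wedge d\bar t)(\del_{t},\del_{\bar t})=1$, the potential is $+\cS$ and the definition of $\OT$ carries a minus sign. These two signs are printed the other way in \cite{MT21}. Ours agree with Quillen's formula \eqref{eq:Q} when there are no marked points, and with the triviality of the action of scalars on $\cP$.
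\end{remark}

Next, let the points $z_{1},\dots,z_{n-1}\in\CC$ move. Consider a holomorphic family of stable parabolic structures on the trivial bundle over $\CC\PP^{1}$. The unitary connection is a Fuchsian system $h^{-1}h_{z}=\sum_{i<n}A_{i}/(z-z_{i})$, with residue $A_{n}=-\sum_{i<n}A_{i}$ at $\infty$. The residues play the role of accessory parameters. The Schlesinger Hamiltonians and the tau function of an isomonodromic family are defined by \cite{JMU81}
\[
H_{i}=\tfrac12\Res_{z=z_{i}}\tr(h^{-1}h_{z})^{2}=\sum_{l\neq i,n}\frac{\tr(A_{i}A_{l})}{z_{i}-z_{l}},\qquad d\log\tau=\sum_{i<n}H_{i}\,dz_{i}.
\]
Choose holomorphic invertible matrices $C_{i}(t)$ whose columns are bases compatible with the flags. Let the $e_{ij}$ be the corresponding wedge products of columns.

\begin{corollary}\label{cor:tau}
The potential $\cK_{I}$ of $\Omega$ generates the accessory parameters:
\[
\del\cK_{I}=2\pi\sum_{i<n}H_{i}\,dz_{i}+2\pi\sum_{i\leq n}\tr\big(A_{i}\,dC_{i}\,C_{i}^{-1}\big).
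\]
Along an isomonodromic deformation, $\cS_{I}=-2\pi\log|\tau|^{2}+\mathrm{const}$.
\end{corollary}
\begin{proof}
Repeat the proof of \eqref{eq:Sdot}, differentiating at fixed $z$. Then $\dot G_{i}$ is replaced by $\dot G_{i}-G_{i}'\dot z_{i}$. The motion of the cap contributes nothing, since $\phi_{\zeta}\phi_{\zz}$ is odd. At $\zeta_{i}=0$ we have $\tr(W_{i}G_{i}'G_{i}^{-1})=H_{i}$ and $G_{i}^{-1}W_{i}G_{i}=A_{i}$. Hence
\[
d\cS_{I}=4\pi\re\Big(\sum_{i<n}H_{i}\,dz_{i}-\sum_{i\leq n}\tr\big(W_{i}\,dG_{i}(0)\,G_{i}(0)^{-1}\big)\Big).
\]
Write $G_{i}(0)^{-1}=C_{i}T_{i}$, where $T_{i}$ is block triangular with diagonal blocks $T_{ij}$. Then $\|e_{ij}\|=|\det T_{ij}|^{-1}$, and
\[
-\tr\big(W_{i}\,dG_{i}(0)\,G_{i}(0)^{-1}\big)=\tr\big(A_{i}\,dC_{i}\,C_{i}^{-1}\big)+\sum_{j}\alpha_{ij}\,d\log\det T_{ij}.
\]
The last sum cancels against the source terms of $\cK_{I}$. Taking the $(1,0)$-part gives the first formula.

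In an isomonodromic family, $\mu_{\xi}=0$. For $\xi=\del/\del z_{i}$ take $v=\xi+\chi\,\del/\del z$, where $\chi$ is a cut-off function equal to $1$ near $z_{i}$. Theorem \ref{thm:first} gives
\[
\frac{\del\cS_{I}}{\del z_{i}}=\int\tr(h^{-1}h_{z})^{2}\,\chi_{\bar z}\,d^{2}z=-2\pi H_{i}.\qedhere
\]
\end{proof}

\begin{remark}
Palmer \cite{Pal90} interpreted $\tau$ as the determinant of a singular Cauchy--Riemann operator. Its relation to the holomorphic action form of the Schlesinger system is studied in \cite{IP18,BK19}. Corollary \ref{cor:tau} is a real counterpart of these results: for unitary monodromy, $e^{-\cS/2\pi}$ is a canonical normalization of $|\tau|^{2}$.
\end{remark}

Finally, we let the weights vary, in any genus.

\begin{corollary}\label{cor:DH}
Fix a holomorphic family of stable parabolic bundles, and vary the weights so that $\sum m_{ij}\dot\alpha_{ij}=0$. Then, as differential forms,
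\[
\dot\Omega=-2\pi^{2}\sum_{i,j}\dot\alpha_{ij}\Omega_{ij}.
\]
\end{corollary}
\begin{proof}
Keep $k$ and the frames $e_{ij}$ fixed. By Lemma \ref{lem:smooth} and \eqref{eq:Kdot}, $\dot\cK_{k}=2\pi\sum\dot\alpha_{ij}\log\|e_{ij}\|^{2}$. Apply $\frac{\ii}{2}\del\delb$ and use Theorem \ref{thm:second}.
\end{proof}

\begin{remark}
In cohomology, Corollary \ref{cor:DH} is the known variation formula of Duistermaat--Heckman type \cite{DH82}; see \cite{DFY26} for parabolic Higgs bundles. The pointwise statement says that the tautological forms, which were expressed through Eisenstein--Maass series in \cite{TZ08}, give the derivatives of the K\"ahler metric itself with respect to the weights.
\end{remark}

\end{document}
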